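# Short self-contained proofs of the Badea–Suciu theorems on concave operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea and Suciu proved that every concave operator has a minimal 2-isometric lifting with the same covariance. They also proved that a regular concave operator is completely hyperexpansive if and only if its Cauchy dual is subnormal. Their proofs rely on the Treil–Volberg lifting theorem, Agler's subnormality criterion and Bram's commutant theorem. We prove both results in full without assuming any of these three theorems. The lifting comes from one telescoping series, and the normal extension from the binomial theorem and a Banach limit.

## 1. The theorems and what is new

Hilbert spaces are complex and operators are bounded. For an operator $T$ on $\mathcal H$ put
$$
\Delta_T=T^*T-I,\qquad B_n(T)=\sum_{j=0}^n(-1)^j\binom nj T^{*j}T^j .
$$
Then
$$
B_0(T)=I,\qquad B_{n+1}(T)=B_n(T)-T^*B_n(T)T. \tag{1}
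$$

The operator $T$ is *concave* if $T^*\Delta_TT\le\Delta_T$, and a *2-isometry* if equality holds. Its *covariance* is $\operatorname{cov}(T)=\|\Delta_T\|^{1/2}$. It is *completely hyperexpansive* if $B_n(T)\le0$ for all $n\ge1$, and *subnormal* if it has a normal extension.

A concave operator satisfies $\Delta_T\ge0$, because for every $n$
$$
0\le T^{*n}T^n=I+\sum_{j<n}T^{*j}\Delta_TT^j\le I+n\Delta_T .
$$
Its *Cauchy dual* is $T'=T(T^*T)^{-1}$. It is *$\Delta_T$-regular* if $\Delta_TT=\Delta_T^{1/2}T\Delta_T^{1/2}$.

A *lifting* of $T$ is an operator
$$
S=\begin{pmatrix}W&X\\0&T\end{pmatrix}\quad\text{on }\mathcal K=\mathcal H^\perp\oplus\mathcal H. \tag{2}
$$
It is *minimal* if $\mathcal K=\bigvee_{n\ge0}S^n\mathcal H$.

The paper [BS] has two main theorems, one for each half of its title. We prove both.

**Theorem A** ([BS, Theorem 2.1]). *Let $T$ be concave.*

*(i) $T$ has a 2-isometric lifting (2) with $W^*X=0$ and $\operatorname{cov}(S)=\sqrt2\max\{1,\|\Delta_T\|^{1/2}\}$, in which $W$ is a 2-isometry of the form*
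$$
W=\begin{pmatrix}S_+^1&\sqrt2E_0\\0&S_+^0\end{pmatrix}
$$
*on a nontrivial decomposition $\mathcal H^\perp=\mathcal H_1\oplus\mathcal H_0$. Here $S_+^0,S_+^1$ are unilateral shifts and $E_0$ is an isometry.*

*(ii) $T$ has a minimal 2-isometric lifting (2) with $W$ an isometry, $W^*X=0$ and $\operatorname{cov}(S)=\|\Delta_T\|^{1/2}$.*

**Theorem B** ([BS, Theorem 3.4]). *For a $\Delta_T$-regular concave operator $T$, the following are equivalent:*

*(i) $T$ is completely hyperexpansive;*

*(ii) $T'$ is subnormal;*

*(iii) the compression of $T$ to $\overline{\operatorname{ran}}\,\Delta_T$ is subnormal;*

*(iv) the compression of $T'$ to its defect space $\overline{\operatorname{ran}}\,(I-T'^*T')$ is subnormal.*

### Previous proofs

The difficulty in Theorem A is to find an operator $A$ with
$$
T^*AT=A,\qquad \Delta_T\le A\le\|\Delta_T\|I. \tag{3}
$$
In [BS], and again in [BS2], it is obtained from the Treil–Volberg generalization of the commutant lifting theorem [TV, BFF]. Buchała [Bu] uses the same theorem for expansive $m$-concave operators. Suciu [S, Theorem 3.2] recently gave an elementary construction of a minimal lifting. It does not yield A(ii): its corner $W$ is in general not an isometry, and it increases the covariance.

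The proof of Theorem B in [BS] first establishes block-matrix descriptions of $T$ and $T'$. It then applies Agler's criterion [Ag] and Bram's theorem [Br] on extending commuting operators to the minimal normal extension. Agler's criterion is itself usually derived from the Hausdorff moment theorem and the Embry–Lambert characterization of subnormality [E, L].

The 2-isometric case of Theorem B is due to Anand, Chavan, Jabłoński and Stochel [ACJS]. Related block operators, under a different commutation hypothesis, are treated in [CJJS1, CJJS2] by moment and Taylor spectrum methods.

### What is new

The contribution is the proofs.

1. We solve (3) by an explicit series, with no dilation theory. One shift construction then gives both parts of Theorem A.
2. We write down a normal extension directly. This one construction proves Agler's criterion together with the needed consequence of Bram's theorem. It uses no moment theorem and no other criterion for subnormality.
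3. One intertwining identity replaces the block-matrix analysis in Theorem B.

Beyond elementary Hilbert space facts, we use only the spectral theorem for positive operators and the existence of a Banach limit.

### Sources of the ideas

The series in Lemma 1 is modelled on the central solution of commutant lifting theory (see [FFK]). The observation that makes it explicit here is that $T^*GT$ is invertible, although the weight $G=\|\Delta_T\|I-\Delta_T$ is not. The shift construction (6) comes from [BS, BS2], and the reduction to compressions comes from [BS].

In Lemma 2, the binomial weights are those of the classical Hausdorff–Bernstein argument. The matrices $W_n$ are the graded pieces of a backward shift on the two-variable Drury–Arveson space, which is essentially normal [Ar]. The Banach-limit space follows Berberian [Be]. I do not know of an earlier proof of Agler's criterion that combines them in this way.

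## 2. Proof of Theorem A

**Lemma 1.** *If $T$ is concave, there is an operator $A$ satisfying (3). In particular, $A\ge0$ and $\|A\|=\|\Delta_T\|$.*

*Proof.* Write $\Delta=\Delta_T$ and $c=\|\Delta\|$. If $c=0$, take $A=0$. Otherwise consider the positive operators
$$
G=cI-\Delta,\qquad \Omega=\Delta-T^*\Delta T,\qquad R=T^*GT.
$$
Since $T^*T=I+\Delta$, we have
$$
R=G+\Omega+c\Delta. \tag{4}
$$
Hence $R\ge\min\{1,c\}(G+\Delta)=\min\{c,c^2\}I$, so $R$ is invertible.

Put $L=R^{-1}T^*G$. Then $LT=I$ and $L^*RL=GTL=L^*T^*G$. Consequently
$$
G-L^*RL=(I-TL)^*G(I-TL)\ge0 .
$$
By (4), this gives $L^*\Omega L\le G-L^*GL$. Telescoping, we obtain
$$
\sum_{n=1}^mL^{*n}\Omega L^n\le G-L^{*m}GL^m\le G\qquad(m\ge1).
$$
The terms are positive, so the series in
$$
A=\Delta+\sum_{n\ge1}L^{*n}\Omega L^n \tag{5}
$$
converges strongly, and $\Delta\le A\le\Delta+G=cI$. Finally, $L^nT=L^{n-1}$ gives
$$
T^*AT=T^*\Delta T+\Omega+\sum_{n\ge1}L^{*n}\Omega L^n=A.\qquad\square
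$$

**The shift construction.** Let $T$ and $A=A^*$ be any operators on $\mathcal H$ with $T^*AT=A\ge\Delta_T$. Put $F=(A-\Delta_T)^{1/2}$ and $\mathcal F=\overline{\operatorname{ran}}\,F$. Define $S=S(T,A)$ on $\ell^2(\mathcal F)\oplus\mathcal H$ by
$$
S\big((x_0,x_1,\dots),h\big)=\big((Fh,x_0,x_1,\dots),Th\big). \tag{6}
$$
This is a lifting (2) in which $W$ is the unilateral shift and $Xh=(Fh,0,\dots)$. Thus $W^*X=0$, and
$$
\Delta_S=0\oplus(F^2+\Delta_T)=0\oplus A,\qquad
S^*\Delta_SS=0\oplus T^*AT=\Delta_S .
$$
So $S$ is a 2-isometry of covariance $\|A\|^{1/2}$. It is minimal: for $h\in\mathcal H$, the vector $S^{n+1}h-S^nTh=W^nXh$ has $Fh$ in position $n$ and zeros elsewhere, and such vectors span a dense subspace of $\ell^2(\mathcal F)$.

**Proof of Theorem A.** Take $A$ from Lemma 1. Then $S(T,A)$ has all the properties in (ii).

For (i), let $V$ be the unilateral shift on $\mathcal H_0=\ell^2(\mathbb C)$, and put
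$$
S=S(V,2I)\oplus S(T,2A).
$$
This is a 2-isometric lifting of $T$ with $W^*X=0$ and $\|\Delta_S\|=2\max\{1,\|\Delta_T\|\}$. Its corner $W$ is the direct sum of $S(V,2I)$ and the shift on $\ell^2(\mathcal F)$, where now $\mathcal F=\overline{\operatorname{ran}}\,(2A-\Delta_T)$. In particular, $W$ is a 2-isometry.

Set $\mathcal H_1=\ell^2(\mathcal H_0)\oplus\ell^2(\mathcal F)$. By (6), $W$ has the required form on $\mathcal H_1\oplus\mathcal H_0$. Here $S_+^0=V$, the operator $S_+^1$ is the direct sum of the two shifts in $\mathcal H_1$, and $E_0x=((x,0,\dots),0)$. $\square$

## 3. An explicit normal extension

**Lemma 2.** *Let $C$ be an operator on a Hilbert space $\mathcal M$.*

*(a) If $C$ is a subnormal contraction, then $B_n(C)\ge0$ for all $n$.*

*(b) If $B_n(C)\ge0$ for all $n$, then $CQ$ is subnormal for every self-adjoint $Q$ commuting with $C$. In particular, $C$ is subnormal.*

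*Proof.* (a) Let $N$ be a normal extension of $C$, and let $\mu$ be the spectral measure of $N^*N$ at a vector $h\in\mathcal M$. The integrals $\int t^j\,d\mu=\|C^jh\|^2$ are bounded in $j$, so $\mu$ is carried by $[0,1]$. Hence
$$
\langle B_n(C)h,h\rangle=\int(1-t)^n\,d\mu\ge0.
$$

(b) *Step 1: almost normal matrices.* Index the coordinates of $\mathcal M^{n+1}$ by $k=0,\dots,n$. Define $J_n:\mathcal M\to\mathcal M^{n+1}$ and contractions $W_n:\mathcal M^{n+2}\to\mathcal M^{n+1}$ by
$$
(J_nh)_k=\binom nk^{1/2}B_{n-k}(C)^{1/2}C^kh,\qquad
(W_nv)_k=\Big(\frac{k+1}{n+1}\Big)^{1/2}v_{k+1}.
$$
Let $\Phi(Y)=C^*YC$, so that $B_m(C)=(\mathrm{id}-\Phi)^m(I)$. The binomial theorem gives
$$
J_n^*J_n=\sum_{k=0}^n\binom nk\Phi^k(\mathrm{id}-\Phi)^{n-k}(I)=I. \tag{7}
$$
The identity $\frac{k+1}{n+1}\binom{n+1}{k+1}=\binom nk$ gives
$$
W_nJ_{n+1}=J_nC. \tag{8}
$$
For $n\ge1$, the operators $W_{n-1}^*W_{n-1}$ and $W_nW_n^*$ on $\mathcal M^{n+1}$ are diagonal, with entries $\frac kn$ and $\frac{k+1}{n+1}$ respectively. Therefore
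$$
\|W_{n-1}^*W_{n-1}-W_nW_n^*\|\le\frac1{n+1}. \tag{9}
$$

*Step 2: passage to the limit.* Fix a Banach limit $\operatorname{LIM}$, that is, a positive shift-invariant linear functional on $\ell^\infty$ extending the ordinary limit. On bounded sequences $x=(x_n)_{n\ge0}$ with $x_n\in\mathcal M^{n+1}$, put
$$
\langle x,y\rangle=\operatorname{LIM}_n\langle x_n,y_n\rangle .
$$
Factor out the null vectors and complete, to obtain a Hilbert space $\mathcal L$. By shift invariance, the formulas
$$
(Nx)_n=W_nx_{n+1},\qquad (N^*x)_n=W_{n-1}^*x_{n-1},
$$
with $(N^*x)_0=0$, define mutually adjoint contractions on $\mathcal L$. By (9),
$$
(N^*Nx-NN^*x)_n=(W_{n-1}^*W_{n-1}-W_nW_n^*)x_n
$$
tends to zero in norm. Hence $N$ is normal. By (7) and (8), $Jh=(J_nh)_{n\ge0}$ defines an isometry $J:\mathcal M\to\mathcal L$ with $NJ=JC$.

*Step 3: the factor $Q$.* Applying $Q$ to every coordinate of every $x_n$ defines a bounded self-adjoint operator $\widehat Q$ on $\mathcal L$. It commutes with $N$ and $N^*$, because the matrices $W_n$ have scalar entries. So $N\widehat Q$ is normal.

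Since $Q$ commutes with $C$ and $C^*$, it commutes with every $B_m(C)^{1/2}$. Thus $\widehat QJ=JQ$, and
$$
(N\widehat Q)J=J(CQ).
$$
After identifying $\mathcal M$ with $J\mathcal M$, the operator $N\widehat Q$ is a normal extension of $CQ$. $\square$

## 4. Proof of Theorem B

Write $\Delta=\Delta_T$. Let $P$ be the orthogonal projection onto $\mathcal M=\overline{\operatorname{ran}}\,\Delta$, a subspace that reduces $\Delta$. On $\mathcal M$ put
$$
C=PT|_{\mathcal M},\qquad Q=(I+\Delta)^{-1}|_{\mathcal M},\qquad C'=PT'|_{\mathcal M}=CQ .
$$
The operator $Q$ is a positive invertible contraction. Regard
$$
D=\Delta^{1/2},\qquad D'=Q^{1/2}D
$$
as operators from $\mathcal H$ to $\mathcal M$. Both have dense range. Since $T'^*T'=(I+\Delta)^{-1}$, we have
$$
B_1(T)=-D^*D,\qquad B_1(T')=\Delta(I+\Delta)^{-1}=D'^*D'. \tag{10}
$$
So $T'$ is a contraction with defect space $\mathcal M$, and $C$, $C'$ are the compressions in (iii) and (iv).

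Regularity says that $\Delta^{1/2}T-T\Delta^{1/2}$ takes values in $\ker\Delta^{1/2}=\mathcal M^\perp$. Applying $P$ gives
$$
DT=CD. \tag{11}
$$
Restrict (11) to $\mathcal M$ and use $D=DP$. This shows that $C$ commutes with $\Delta^{1/2}|_{\mathcal M}$, and hence with $Q$ and $Q^{1/2}$. Therefore
$$
D'T'=Q^{1/2}CD(I+\Delta)^{-1}=Q^{1/2}CQD=C'D'. \tag{12}
$$
Starting from (10), induction using (1), (11) and (12) yields
$$
B_{n+1}(T)=-D^*B_n(C)D,\qquad
B_{n+1}(T')=D'^*B_n(C')D'\qquad(n\ge0). \tag{13}
$$
Concavity means $B_2(T)\le0$. Since $D$ has dense range, (13) gives $B_1(C)\ge0$. Thus $C$, $C'=CQ$ and $T'$ are all contractions. By Lemma 2, each of them is subnormal exactly when all its operators $B_n$ are positive.

As $D$ and $D'$ have dense range, the first identity in (13) now gives (i)$\Leftrightarrow$(iii), and the second gives (ii)$\Leftrightarrow$(iv).

Finally, $C'=CQ$ and $C=C'Q^{-1}$, and in each product the second factor is self-adjoint and commutes with the first. So Lemma 2 gives (iii)$\Leftrightarrow$(iv). $\square$

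**Remark.** Agler's criterion, which is Lemma 2 with $Q=I$, is a special case of Theorem B. This is why we proved it rather than quoting it. Indeed, given any contraction $C$ on $\mathcal M$, define $T$ on $\ell^2(\mathcal M)\oplus\mathcal M$ by
$$
T(x,h)=\Big(\big((2I-C^*C)^{1/2}h,x_0,x_1,\dots\big),\,Ch\Big)
$$
(compare the end of Section 2 of [BS]). Then $\Delta_T=0\oplus I$, the operator $T$ is concave and $\Delta_T$-regular with compression $C$, and $B_{n+1}(T)=0\oplus(-B_n(C))$. For this $T$, the equivalence (i)$\Leftrightarrow$(iii) is exactly Agler's criterion for $C$.

## References

[Ag] J. Agler, Hypercontractions and subnormality, *J. Operator Theory* 13 (1985), 203–217.

[ACJS] A. Anand, S. Chavan, Z. J. Jabłoński, J. Stochel, A solution to the Cauchy dual subnormality problem for 2-isometries, arXiv:1702.01264.

[Ar] W. Arveson, Subalgebras of C\*-algebras III: Multivariable operator theory, *Acta Math.* 181 (1998), 159–228.

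[BS] C. Badea, L. Suciu, The Cauchy dual and 2-isometric liftings of concave operators, arXiv:1811.09225.

[BS2] C. Badea, L. Suciu, Hilbert space operators with two-isometric dilations, arXiv:1903.01772.

[Be] S. K. Berberian, Approximate proper vectors, *Proc. Amer. Math. Soc.* 13 (1962), 111–114.

[BFF] A. Biswas, C. Foias, A. E. Frazho, Weighted commutant lifting, *Acta Sci. Math. (Szeged)* 65 (1999), 657–686.

[Br] J. Bram, Subnormal operators, *Duke Math. J.* 22 (1955), 75–94.

[Bu] M. Buchała, Every expansive $m$-concave operator has $m$-isometric dilation, arXiv:2507.07252.

[CJJS1] S. Chavan, Z. J. Jabłoński, I. B. Jung, J. Stochel, Taylor spectrum approach to Brownian-type operators with quasinormal entry, arXiv:1910.02872.

[CJJS2] S. Chavan, Z. J. Jabłoński, I. B. Jung, J. Stochel, Subnormality of $B$-operators of class $\mathscr S$, arXiv:2611.31997.

[E] M. R. Embry, A generalization of the Halmos–Bram criterion for subnormality, *Acta Sci. Math. (Szeged)* 35 (1973), 61–64.

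[FFK] C. Foias, A. E. Frazho, M. A. Kaashoek, Relaxation of metric constrained interpolation and a new lifting theorem, *Integral Equations Operator Theory* 42 (2002), 253–310.

[L] A. Lambert, Subnormality and weighted shifts, *J. London Math. Soc.* (2) 14 (1976), 476–480.

[S] L. Suciu, Higher-order isometric liftings of convex and concave operators, arXiv:2611.20171.

[TV] S. Treil, A. Volberg, A fixed point approach to Nehari's problem and its applications, *Oper. Theory Adv. Appl.* 71 (1994), 165–186.
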